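\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\report}{\mathit{report}}
\newcommand{\stp}{\mathit{end}}

\title{Succinct Dictionary Matching From Plain Bit Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary matching we preprocess $d$ strings of total length $n$ over an alphabet of size $\sigma$, in order to list their $occ$ occurrences in any given text $T$. Belazzougui proved that the Aho--Corasick automaton, which has $m\le n+1$ states, fits in $m(\log\sigma+3.443+o(1))+d(3\log(n/d)+O(1))$ bits, with query time $O(|T|+occ)$ and expected construction time $O(n)$. His proof imports an optimal indexable dictionary and two kinds of succinct trees. We give an elementary proof that imports none of them and relies only on plain bit vectors, hashing and suffix sorting. Failure information is kept only at depths divisible by a constant. This leaves enough room to store everything with two crude encodings, each with a short proof. The constant $3.443$ becomes $3+\eps$.
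\end{abstract}

\section{Introduction}

Succinct indexes are usually assembled from components that are themselves optimal in space. Their descriptions are then short, but a complete proof has to include the proofs of all the components. We show that for dictionary matching optimal components are unnecessary.

The input is a set $S$ of $d$ nonempty strings, the patterns, of total length $n$ over the alphabet $\{0,\dots,\sigma-1\}$. A query gives a text $T$ and asks for all $occ$ occurrences of patterns in it. The automaton of Aho and Corasick~\cite{AC} has one state for each of the $m$ distinct prefixes of the patterns. It answers a query in time $O(|T|+occ)$ and takes $O(m\log m)$ bits. Belazzougui~\cite[Theorem~1]{B} kept this time while reducing the space to
\[
m(\log\sigma+3.443+o(1))+d(3\log(n/d)+O(1))
\]
bits, with an $O(n)$ expected time construction. Our Theorem~\ref{thm:main} is the same statement with $3+\eps$ in place of $3.443$, for any fixed $\eps>0$.

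The constant $3.443$ is the sum of $1.443$, from the optimal dictionary of Raman, Raman and Rao~\cite{RRR}, and $2$, from an optimal encoding of the failure tree~\cite{MR}. Report transitions use a further structure, the degree-entropy tree of Jansson, Sadakane and Sung~\cite{JSS}. Hon et al.~\cite{HKSTV} replaced $\log\sigma$ by the $k$th-order entropy $H_k$. Kosolobov and Sivukhin~\cite{KS} then lowered $2$ to $\eps$ by keeping only some failure links. These later bounds are smaller than ours, but they rest on the same machinery (Table~\ref{tab}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Index & Bits per state & Succinct structures imported\\
\hline
\cite{B} & $\log\sigma+3.443+o(1)$ & dictionary \cite{RRR}, trees \cite{MR,JSS}\\
\cite{HKSTV} & $H_k+3.443+o(1)$ & dictionary and trees as in \cite{B}\\
\cite{KS} & $H_k+1.443+\eps$ & dictionary \cite{RRR}, trees \cite{JSS}\\
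Here & $\log\sigma+3+\eps+o(1)$ & plain bit vectors\\
\hline
\end{tabular}
\caption{Indexes with query time $O(|T|+occ)$. Terms depending on $d$ are omitted. The entropy bounds assume $\sigma\le m^\delta$ for a constant $\delta<1$.}
\label{tab}
\end{table}

We use the room gained by dropping failure links to simplify the proof. Links are kept only between states whose depth is a multiple of a constant $t$, and the text is followed once for each residue modulo $t$. Failure and report information then lives on $O(m/t+d)$ states, where any constant number of bits per state is affordable, so one wasteful encoding serves for both. The dictionary need not be optimal either, and it needs no select operation.

Several ideas are borrowed. The numbering of the states and the encoding of next transitions by ranks are those of~\cite{B}. Sparse failure links are due to~\cite{KS}, whose search backs up in the trie to a state that has a link. Our search never moves up the trie, and is closer to the fixed-step sampling of Hon et al.~\cite{HLSTV}. Lemma~\ref{lem:dict} is a pared-down form of the repeated bucketing of~\cite[Section~3]{RRR}, with hash functions shared between small sets as in~\cite{BDMRRR}. Lemma~\ref{lem:nc} uses the counting argument behind Jacobson's pioneers~\cite{J}. Both lemmas are proved in full.

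As in~\cite{B}, we assume $\sigma\le n$ and a RAM with $\Omega(\log n)$-bit words and constant-time arithmetic. On this machine $\lfloor\log x\rfloor$ takes constant time~\cite{FW}. Logarithms are binary. Since $n\le m^2$, we have $\log n=O(\log m)$.

Section~\ref{sec:basic} supplies the two encodings, and Section~\ref{sec:ds} proves the theorem. Section~\ref{sec:comp} derives the entropy-compressed variant, and Section~\ref{sec:end} closes with some remarks.

\section{Basic components}\label{sec:basic}

\subsection{Standard tools}

We use the following textbook results.

\paragraph{Bit vectors \cite{J,C,BH}.}
An $N$-bit vector can be given, in $O(N)$ time, an index of $o(N)$ bits that answers two queries in constant time: the number of ones in a prefix (rank) and the position of the $i$th one (select). In particular, write each of $N$ nonnegative integers $a$ as $0^a1$. If their sum is $A$, this \emph{unary array} takes $(N+A)(1+o(1))$ bits and yields any entry or prefix sum in constant time.

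\paragraph{Hashing \cite{DHKP,FKS}.}
Let $\alpha$ be a random odd $\omega$-bit integer and let $1\le\beta\le\omega$. The function $h_{\alpha,\beta}(x)=\lfloor(\alpha x\bmod2^\omega)/2^{\omega-\beta}\rfloor$ maps two given distinct $\omega$-bit integers to the same value with probability at most $2/2^\beta$. Also, $k$ keys of $O(\log k)$ bits, each with an $O(\log k)$-bit value, can be put in a \emph{perfect hash table} of $O(k\log k)$ bits. The table has constant worst-case lookup time and is built in $O(k)$ expected time.

\paragraph{Suffix sorting \cite{KSB,KLAAP}.}
For a string of length $L$ whose letters are integers of value $O(L)$, we can sort the suffixes and find the longest common prefix lengths of all neighbouring suffixes in $O(L)$ time.

\subsection{A dictionary with ranks}

\begin{lemma}\label{lem:dict}
Fix $\eps>0$. A sorted set $X\subseteq\{0,\dots,U-1\}$ of $N\ge1$ keys, where $U\ge2$, can be stored in $N(\log(U/N)+2+\eps)+O(\log^2U)$ bits in $O(N)$ expected time. Given $x$, we can then decide in constant time whether $x\in X$ and, if so, return the number of keys that are at most $x$.
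\end{lemma}

\begin{proof}
\emph{Buckets.} Write $\log(U/N)=\ell+\varphi$ with $\ell$ an integer and $0\le\varphi<1$. Group the keys by $\lfloor x/2^\ell\rfloor$, as in~\cite{E}. There are at most $2^\varphi N+1\le(1+\varphi)N+1$ buckets, so a unary array of their sizes takes $(2+\varphi)N+o(N)$ bits. We show below how to make a bucket of $k$ keys searchable within the $k\ell$ bits that their low parts would occupy anyway. Prefix sums then give the size and address of a bucket and the number of keys before it. The total is $N(\log(U/N)+2)+o(N)$ bits.

\emph{Inside a bucket.} Let $K\ge64$ be a constant, and put $j(k)=\lfloor\frac14\log k\rfloor$. For a suitable absolute constant $C$, we prove the following for $a=C,C-1,\dots,0$. The case $a=0$ is the one we need.
\begin{quote}
For all $k\ge1$ and $\ell$, a set $Y$ of $k$ strings of $\ell$ bits has an encoding of at most $k(\ell+a\,j(k))$ bits, not counting hash multipliers, that can be searched in constant time given $a$, $k$ and $\ell$.
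\end{quote}
If $k<K$, we store the sorted list and scan it. So let $k\ge K$ and $j=j(k)\ge1$.

For $a=C$, take a multiplier $\alpha$ for which $h_{\alpha,\beta}$ is injective on $Y$, where $\beta=2\lceil\log k\rceil+1$. Store the sorted list, and a perfect hash table that maps each hash value to a position in the list. A search makes one lookup and one comparison. The table has $O(k\log k)$ bits, which is at most $Ckj$ if $C$ is large enough. We call $Y$ a \emph{hashed set}.

For $a<C$, split $Y$ into $4^j$ parts according to the first $2j$ bits, and delete those bits. (Note that $2j\le\log k\le\ell$.) The cumulative sizes of the parts, written in binary, take at most $\sqrt k(\log k+1)\le kj$ bits. By the claim for $a+1$, a part with $k'$ strings fits in
\[
k'\bigl(\ell-2j+(a+1)j\bigr)=k'\bigl(\ell+(a-1)j\bigr)
\]
bits, and we pad it to exactly this length. The cumulative sizes therefore locate every part. Altogether we use at most $k(\ell+aj)$ bits. A search descends at most $C$ levels, adding up the sizes of the parts it skips.

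\emph{Multipliers.} Draw $\lceil\log N\rceil+2$ independent multipliers of $\omega=2\lceil\log U\rceil+1$ bits and store them once. Each of them is injective on a given hashed set with probability at least $1-k^2/2^\beta\ge1/2$. The \emph{seed} of the set is the index of the first one that is.

The hashed sets are disjoint runs of at least $K$ consecutive keys. So if $\rho$ keys precede a hashed set, then $\lfloor\rho/K\rfloor$ identifies it, and the search has already computed $\rho$. We store its seed at position $\lfloor\rho/K\rfloor$ of a unary array whose unused entries are zero. By the union bound and Markov's inequality, with probability at least $1/2$ all seeds exist and their sum is at most $8N/K$. Otherwise we draw again. This adds $O(N/K+\log^2U)$ bits, and a large $K$ gives the stated space.

Each level of splitting takes $O(N)$ time. A hashed set tries $O(1)$ multipliers in expectation, and each is tested in $O(k)$ time by radix sorting. So the construction takes $O(N)$ expected time.
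\end{proof}

\subsection{Non-crossing functions}

Call $f:\{1,\dots,N-1\}\to\{0,\dots,N-1\}$ \emph{non-crossing} if $f(x)<x$ for all $x$ and
\begin{equation}\label{eq:nc}
f(x)<y<x\quad\Longrightarrow\quad f(y)\ge f(x).
\end{equation}

\begin{lemma}\label{lem:nc}
A non-crossing function can be stored in $O(N)$ bits, in $O(N)$ time, so that it can be evaluated in constant time.
\end{lemma}

\begin{proof}
Cut $\{0,\dots,N-1\}$ into blocks of length $b=\lceil\frac18\log N\rceil$. Consider the points of a block $B$ that $f$ sends out of $B$. By~\eqref{eq:nc} their images are non-increasing. Let $A_1>\dots>A_q$ be the blocks containing these images. Cut $B$ into $\max(q,1)$ consecutive \emph{segments} such that the $i$th is mapped into $A_i\cup B$ (into $B$ if $q=0$).

Suppose $i<q$. Then $A_i$ lies strictly between $f(x)$ and $x$ for some $x\in B$. No point $x'$ after $B$ is mapped into $A_i$, since that would give $f(x)<f(x')<x<x'$, contrary to~\eqref{eq:nc}. Thus a block occurs as an $A_i$ with $i<q$ for at most one $B$. Hence there are at most $2\lceil N/b\rceil$ segments.

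Renumber $A_i$ and $B$ as $\{0,\dots,b-1\}$ and $\{b,\dots,2b-1\}$. The restriction $g$ of $f$ to the segment is determined by its domain and the multiset of its values. Indeed, by~\eqref{eq:nc} the smallest point of the domain receives the largest value below it, and we can delete this point and one copy of this value and repeat. So $g$ has a code of $4b$ bits: $b$ for the domain and $3b$ for the multiplicities in unary.

For each segment we store the number of the block $A_i$ and the code, which is $O(\log N)$ bits. An $N$-bit vector marks where the segments start. One shared table, with $2^{4b}=O(\sqrt N)$ rows of $b$ entries, lists the values of $g$ for each code that occurs. All of this takes $O(N)$ bits and is built in $O(b)$ time per segment. To evaluate $f(x)$, find the segment of $x$ by a rank query, read the table, and undo the renumbering.
\end{proof}

\section{The data structure}\label{sec:ds}

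Let $P$ be the set of prefixes of patterns, including the empty string $\lambda$, so that $|P|=m$. After reading a text, the Aho--Corasick automaton is in the state given by the longest suffix of the text that belongs to $P$. The patterns ending at that position are the patterns that are suffixes of this state. We must therefore maintain the state and list its suffixes in $S$. Fix $\eps>0$ and a positive integer constant $t$, which is chosen in Section~\ref{sec:total}.

\subsection{State representation}

Sort $P$ by the lexicographic order of the reversed strings, and identify each string with its position in $\{0,\dots,m-1\}$. Thus $\lambda=0$. Two properties follow at once from this order.
\begin{enumerate}
\item[(P1)] For $pc,p'c'\in P$, we have $pc<p'c'$ exactly when $c<c'$, or $c=c'$ and $p<p'$.
\item[(P2)] The states that have a given $p\in P$ as a suffix form an interval $[p,\stp(p))$. In particular, of two states that are suffixes of the same string, the longer is the larger.
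\end{enumerate}

Let $W$ be the set of states whose length is divisible by $t$. If the patterns are inserted one at a time, each contributes some number $a$ of new prefixes of consecutive lengths, and at most $a/t+1$ of them lie in $W$. Hence $|W|\le m/t+d+1$. The \emph{marked} states are
\[
M=W\cup S\cup\{\stp(s):s\in S,\ \stp(s)<m\},\qquad |M|\le m/t+3d+1.
\]
We store $M$ as an $m$-bit vector. Rank and select convert between a marked state and its index in $M$.

\subsection{Representation of next transitions}

For each nonempty state $pc$, put the key $cm+p$ into the dictionary of Lemma~\ref{lem:dict}, with $U=\sigma m$ and accuracy $\eps/2$. By (P1), the keys are ordered like the states $1,\dots,m-1$ they come from. So the rank of $cm+p$ is the state $pc$, and the key is absent if $pc\notin P$. Since $(m-1)\log\frac m{m-1}=O(1)$, we obtain the following.

\begin{lemma}\label{lem:next}
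With $m(\log\sigma+2+\eps/2)+O(\log^2m)$ bits, given a state $p$ and a letter $c$, we can test whether $pc\in P$ and compute the state $pc$ in constant time.
\end{lemma}

\subsection{Representation of failure transitions}

Let $\lambda\in Q\subseteq M$. For a nonempty $x\in M$, let $f_Q(x)$ be the longest proper suffix of $x$ in $Q$. As a function on the ordered set $M$, it is non-crossing. Indeed $f_Q(x)<x$, and if $f_Q(x)<y<x$, then by (P2) the string $f_Q(x)$ is a proper suffix of $y$, so $f_Q(y)\ge f_Q(x)$. Lemma~\ref{lem:nc} therefore stores $f_Q$ in $O(|M|)$ bits.

In place of the failure function we store $\jump=f_W$, with $\jump(\lambda)=\nil$. Iterating it gives the following.

\begin{lemma}\label{lem:fail}
With $O(|M|)$ further bits, the suffixes in $W$ of a given state of $W$ can be listed, longest first, in constant time each.
\end{lemma}

\subsection{Representation of report transitions}

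We store $\report=f_{S\cup\{\lambda\}}$ in the same way, together with an $|M|$-bit vector that flags the marked states belonging to $S$.

Given any state $v$, find by rank and select the largest marked state $x\le v$. For each pattern $s$, the state $s$ is marked, and $\stp(s)$ is marked or equal to $m$. So $v\in[s,\stp(s))$ if and only if $x\in[s,\stp(s))$. By (P2), the same patterns are suffixes of $v$ and of $x$. They are $x$ itself, if it is flagged, and the states $\report(x),\report(\report(x)),\dots$ that come before $\lambda$ is reached.

\begin{lemma}\label{lem:rep}
With $O(|M|)$ further bits, the $k$ patterns that are suffixes of a given state can be listed in $O(1+k)$ time.
\end{lemma}

\subsection{Occurrence representation}

As in~\cite{B}, an occurrence is output as its start, its end and a pattern identifier. The identifier is the position of the pattern in the sorted set $S$, which is a rank query on the flags. The start is obtained from the pattern's length.

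We concatenate the binary representations of the lengths, without their leading ones, and keep their widths in a unary array. By concavity, the widths sum to $L=\sum_{s\in S}\lfloor\log|s|\rfloor\le d\log(n/d)$. The lengths thus take $L+(L+d)(1+o(1))\le d(3\log(n/d)+O(1))$ bits, and each is read in constant time.

\subsection{Putting things together}\label{sec:total}

Apart from the dictionary and the lengths, we store $m+o(m)$ bits for $M$, and $O(|M|)=O(m/t+d)$ bits for Lemmas~\ref{lem:fail} and~\ref{lem:rep}. The constant in the last bound does not depend on $t$. Choose $t$ so that the $O(m/t)$ term is at most $\eps m/2$.

\begin{lemma}\label{lem:space}
The structure occupies $m(\log\sigma+3+\eps+o(1))+d(3\log(n/d)+O(1))$ bits.
\end{lemma}

The next transitions and the terminal states are stored exactly, so the structure determines the automaton.

\subsection{Queries}

We read $T$ from left to right, remembering the last $t$ letters and $t$ values $u_0,\dots,u_{t-1}\in W\cup\{\nil\}$. They satisfy this invariant.
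\begin{quote}
Take the longest suffix of the text read so far that lies in $P$ and has length congruent to $r$ modulo $t$. Then $u_r$ is this suffix with its last $r$ letters removed, and $u_r=\nil$ if there is no such suffix.
\end{quote}
Initially $u_0=\lambda$ and the other values are $\nil$. After reading a letter we do the following, where $z_r$ denotes the last $r+1$ letters read.
\begin{enumerate}
\item For each $r=0,\dots,t-1$, set $w_r=u_r$. While $w_r\ne\nil$ and $w_rz_r\notin P$, replace $w_r$ by $\jump(w_r)$.
\item Set $u_{r+1}=w_r$ for $r<t-1$. Set $u_0=w_{t-1}z_{t-1}$, or $u_0=\lambda$ if $w_{t-1}=\nil$.
\item Let $v$ be the largest of $\lambda$ and the states $w_rz_r$ with $w_r\ne\nil$. Report the patterns that are suffixes of $v$.
\end{enumerate}
The test $w_rz_r\in P$ and the state $w_rz_r$ cost at most $t$ applications of Lemma~\ref{lem:next}. If $u_r\neq\nil$, then enough letters have been read for $z_r$ to be defined.

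\emph{Correctness.} Consider a nonempty suffix of the new text that lies in $P$ and has length congruent to $r+1$. It has the form $wz_r$, and $w\in W$ because $P$ is closed under prefixes. Removing its last letter gives a suffix of the old text that lies in $P$ and has length congruent to $r$. By the invariant, $u_r\ne\nil$ and $w$ is a suffix of $u_r$. Conversely, $wz_r$ is a suffix of the new text for every suffix $w$ of $u_r$.

By Lemma~\ref{lem:fail}, step 1 tries the suffixes of $u_r$ in $W$ from longest to shortest. So $w_rz_r$ is the longest nonempty suffix of the new text in $P$ with length congruent to $r+1$, and $w_r=\nil$ if there is none. Step 2 therefore restores the invariant. By (P2), the state $v$ is the longest suffix of the new text in $P$. It is thus the state of the Aho--Corasick automaton, and step 3 reports exactly the occurrences that end here.

\emph{Time.} Give $\nil$ weight $0$ and $w\in W$ weight $1+|w|/t$. The total weight of the $t$ values starts at $1$. Each jump lowers it by at least $1$, and step 2 raises it by exactly $1$. Hence there are at most $|T|+1$ jumps, and at most $t|T|$ tests that are not followed by a jump. Steps 1 and 2 take $O(t^2|T|)$ time in all, and Lemma~\ref{lem:rep} bounds the time of step 3.

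\begin{lemma}\label{lem:time}
A query is answered in one pass over $T$, in $O(|T|+occ)$ worst-case time and $O(1)$ words of working space.
\end{lemma}

\subsection{Construction}

Concatenate the reversed patterns, ending each with its own separator, smaller than every letter. Each suffix of this string starts with a reversed element of $P$ followed by a separator. Suffix sorting therefore lists $P$ in our order, with repetitions, and gives the length of the longest common suffix of each two neighbours. Two neighbours are the same element exactly when this length equals the length of both.

Linear scans now give the state at every position of the concatenation, the sets $W$ and $S$, the sorted keys $cm+p$ and the pattern lengths. They also give, for each state $p>0$, the length $\mathit{lcs}(p)$ of its longest common suffix with the state $p-1$.

To compute $f_Q$ for $Q=W$ and $Q=S\cup\{\lambda\}$, scan the states in order with a stack that holds the suffixes in $Q$ of the current state, longest on top. It starts with $\lambda$. By (P2), the proper suffixes of $p$ in $Q$ are the suffixes of $p-1$ in $Q$ of length at most $\mathit{lcs}(p)$. So on reaching $p$ we pop the longer strings, record the top as the longest proper suffix of $p$ in $Q$, and push $p$ if $p\in Q$. A pattern $s$ is popped at $\stp(s)$, or never if $\stp(s)=m$, so we also obtain $M$. It remains to apply Lemmas~\ref{lem:dict} and~\ref{lem:nc} and to index the bit vectors.

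\begin{lemma}\label{lem:build}
The structure can be built in $O(n)$ expected time.
\end{lemma}

Lemmas~\ref{lem:space}, \ref{lem:time} and~\ref{lem:build} together prove the main result. The choice $\eps=0.443$ gives Theorem~1 of~\cite{B}.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Let $S$ consist of $d$ strings of total length $n$ over an alphabet of size $\sigma$, and let its Aho--Corasick automaton have $m$ states. In $O(n)$ expected time we can build a representation of the automaton in
\[
m(\log\sigma+3+\eps+o(1))+d(3\log(n/d)+O(1))
\]
bits that lists the $occ$ occurrences of strings of $S$ in any text $T$ in $O(|T|+occ)$ time.
\end{theorem}

\section{Compressed representation}\label{sec:comp}

The entropy bound of~\cite[Theorem~2]{B} follows by the same device as in that paper, one dictionary per letter. Let $m_c$ be the number of states ending in $c$, and let $H_0=\sum_c\frac{m_c}{m-1}\log\frac{m-1}{m_c}$, the sum being over the letters with $m_c>0$.

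\begin{theorem}
If $\sigma\le m^\delta$ for a constant $\delta<1$, then Theorem~\ref{thm:main} holds with $H_0$ in place of $\log\sigma$.
\end{theorem}

\begin{proof}
For each letter $c$ with $m_c>0$, store $\{p:pc\in P\}$ by Lemma~\ref{lem:dict}, with $U=m$ and accuracy $\eps/2$. Keep also a pointer to this dictionary and the sum $\sum_{c'<c}m_{c'}$. By (P1), the state $pc$ is this sum plus the rank of $p$. The space for next transitions becomes
\[
\sum_c m_c\Bigl(\log\frac m{m_c}+2+\frac\eps2\Bigr)+O(\sigma\log^2m)\le m\Bigl(H_0+2+\frac\eps2+o(1)\Bigr).
\]
Nothing else changes.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The constants hidden in the query time depend on $\eps$, and we have not tried to make them small. The structure of~\cite{B} also offers two operations that its main theorem does not assert: a single failure transition from an arbitrary state in constant time, and the extraction of a pattern from its identifier in time linear in its length. Ours does not provide them, since a query needs neither. It would be interesting to reach the constant $1.443+\eps$ of~\cite{KS} by equally elementary means.

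\end{document}
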